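\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Integral polynomial rings of the chiral $SU(N)_K$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find, for every $N$ and $K$, the least number of variables in a polynomial representation of the $SU(N)_K$ fusion ring with integer coefficients. One variable suffices only for $N=2$ or $K=1$, and level two needs exactly two for every $N\geq3$. For $N,K\geq 3$ the number is $\min(N,K,\nu)-1$, with $\nu$ read off from the prime factors of $N+K$, except for pairs singled out by a finite count over finite fields, where it is $K$.
\end{abstract}

\section{Introduction}

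In 1991 Gepner wrote the fusion ring $R$ of the $SU(N)$ current algebra at level $K$ in terms of $N-1$ variables, one for each fundamental representation \cite{Gepner}. Two years later Di Francesco and Zuber observed that one variable is enough when some fusion matrix has simple spectrum, as happens for $SU(3)$ at every level \cite{DZ}. Lima-Santos applied their criterion at level two, and obtained one variable for odd $N$ and two for even $N>2$ \cite{LS}.

Gannon and Walton treated all levels \cite{GW}. Put $n=N+K$. They showed that the fundamental representations $\Lambda^j$ with $j\mid n$ and $2j\leq N$ generate $R\otimes\C$, so that one variable suffices whenever $n$ is prime. Their lower bound for the number of primary fields required is at most $1+\log_2\gcd(N,K)$.

These reductions involve division. For $SU(5)_2$, for instance, the simple current $y$ is expressed in \cite{LS} through the elementary field $x$ as
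\begin{equation}
y=\tfrac1{181}(-14x^{12}+221x^7+910x^2).
\label{181}
\end{equation}
They therefore describe the algebra $R\otimes\Q$ and not the ring $R$. The distinction was stressed by Bouwknegt and Ridout, who proved that Gepner's presentation holds over $\Z$ \cite{BR}. Later work on integral presentations concerns the number of relations \cite{Douglas,Andersen,Prime}. The number of variables does not seem to have been determined.

We determine it here. Let $\mu(R)$ be the least $d\geq1$ such that $R$ is a quotient of $\Z[x_1,\ldots,x_d]$, the $x_i$ being arbitrary elements of $R$. For a prime $p$, let $P$ be the largest power of $p$ dividing $n$, and put
\begin{equation}
\nu_p=\frac nP\Big\lfloor\frac P2\Big\rfloor,\qquad \nu=\max_p\nu_p .
\label{nu}
\end{equation}
Thus $\nu=n/2$ for even $n$. For odd $n$ we have $\nu=(n-n/P_*)/2$, where $P_*$ is the largest prime power dividing $n$.

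For a prime power $Q$, let $a_d(Q)$ be the number of $d$-tuples that generate $\F_Q$ over its prime field. Let $b(Q)$ be the number of monic $g\in\F_Q[t]$ of degree $K$ whose coefficients generate $\F_Q$ and which satisfy
\begin{equation}
g(0)\neq0,\qquad g(t)\ \text{ divides }\ t^n+(-1)^Ng(0).
\label{g}
\end{equation}
We call a pair $N,K\geq3$ \emph{exceptional} if
\begin{equation}
b(Q)>a_{K-1}(Q)\quad\text{for some prime power $Q\geq3$ with }\ \frac{Q^K-1}{Q-1}\leq n .
\label{exc}
\end{equation}
This is a finite condition, and it never holds when $n<(3^K-1)/2$.

\begin{theorem}
Let $R$ be the fusion ring of $SU(N)_K$, with $N\geq2$ and $K\geq1$.
\begin{enumerate}
\item[(a)] If $N=2$ or $K=1$, then $\mu(R)=1$.
\item[(b)] If $K=2$ and $N\geq3$, then $\mu(R)=2$.
\item[(c)] If $N,K\geq3$, then $\mu(R)=K$ for exceptional pairs, and otherwise
\[
\mu(R)=\min(N,K,\nu)-1\geq2 .
\]
\item[(d)] If $F$ is an infinite perfect field of characteristic $p>0$, the least number of generators of the $F$-algebra $R\otimes F$ is $\max\{1,\min(N,K,\nu_p)-1\}$.
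\end{enumerate}
\end{theorem}

By (b), no choice of variable removes the denominator from formulas such as (\ref{181}). By (c), Gepner's $N-1$ variables are optimal for all $K\geq3N/2$. They are also optimal for all $K\geq N$ with $n$ prime, where a single primary field suffices over $\Q$. They are not optimal for every $K\geq N$, however: $SU(7)_8$ needs exactly five variables.

Section 2 gives criteria for generating a fusion ring. Section 3 describes the homomorphisms out of $R$ as factorizations of $t^n-q$ and computes their tangent spaces. Section 4 treats level two. The last section treats the higher levels, shows that exceptional pairs occur at each of them, and proves a large-level result for all simple Lie algebras.

\section{Fusion rings and their generators}

The ring $R$ is free over $\Z$, with the $\binom{n-1}{K}$ primary fields $\phi_i$ as a basis. A ring homomorphism $\gamma$ from $R$ to a field will be called a \emph{point}. By Verlinde's formula \cite{Verlinde}, $R\otimes\C$ is a product of copies of $\C$, and the complex points are $\gamma(\phi_i)=S_{il}/S_{0l}$. Their values are algebraic integers, and charge conjugation $u\mapsto u^*$ satisfies $\gamma(u^*)=\overline{\gamma(u)}$.

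If $\gamma$ has values in an algebraically closed field $F$, its \emph{tangent space} $T_\gamma$ is the space of lifts of $\gamma$ to $F[\epsilon]/(\epsilon^2)$.

The two lemmas below are known. They go back to Pleasants for rings of integers \cite{Pleasants}, and a general form of the second is due to Lenstra and to Kravchenko, Mazur and Petrenko \cite{KMP}. We include the short proofs.

\begin{lemma}
Let $F$ be a perfect field and $d\geq1$. Then $R\otimes F$ is generated by $d$ elements if and only if
\begin{enumerate}
\item[(i)] $\dim T_\gamma\leq d$ for every point $\gamma$ with values in $\overline F$, and
\item[(ii)] the product of the residue fields of $R\otimes F$ is generated by $d$ elements.
\end{enumerate}
Condition (ii) always holds for infinite $F$. For $F=\F_p$ it says that, for each power $Q$ of $p$, there are at most $a_d(Q)$ surjections $R\to\F_Q$.
\end{lemma}

\begin{proof}
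A lift of $\gamma$ is determined by its values on generators, so the conditions are necessary.

Conversely, since $F$ is perfect, $R\otimes F$ is a product of local rings $F_i\oplus\mathfrak m_i$ with residue fields $F_i$. By (i) and Nakayama's lemma, the nilpotent ideal $\prod\mathfrak m_i$ has generators $u_1,\ldots,u_d$. Let $v_1,\ldots,v_d$ generate $\prod F_i$. Then $v_j$ and $u_j$ are the semisimple and nilpotent parts of $v_j+u_j$, hence polynomials in it. So the elements $v_j+u_j$ generate $R\otimes F$.

By the Chinese remainder theorem, (ii) asks for generating $d$-tuples of the fields $F_i$, no two of them conjugate over $F$. These exist when $F$ is infinite. For $F=\F_p$ and $Q=p^c$, there are $a_d(Q)/c$ conjugacy classes of generating tuples of $\F_Q$, and each $F_i\cong\F_Q$ accounts for $c$ surjections.
\end{proof}

Counting the tuples that lie in proper subfields gives, for $Q=p^c$ and $d\geq2$,
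\begin{equation}
Q^d-a_d(Q)\leq\sum_{1\leq j\leq c/2}p^{jd}\leq\tfrac43\,Q^{d/2},
\label{ad}
\end{equation}
and $a_d(Q)=Q^d$ when $Q$ is prime.

\begin{lemma}
If $d\geq2$ and $R/pR$ is generated by $d$ elements for every prime $p$, then so is $R$.
\end{lemma}

\begin{proof}
Choose $\theta\in R$ with distinct values at the complex points. Then $\Z[\theta]$ has finite index $M$ in $R$. By the Chinese remainder theorem there are $u_1,\ldots,u_d\in R$ that generate $R/pR$ for all $p\mid M$. After adding a suitable multiple of $M\theta$ to $u_1$, we may assume that $u_1$ also has distinct values. Let $M'$ be the index of $\Z[u_1]$.

Now change $u_2$ by an element of $MR$ so that $u_2\equiv\theta$ modulo each prime dividing $M'$ but not $M$. The $u_j$ then generate $R/pR$ for every $p$, and hence generate $R$.
\end{proof}

\section{$SU(N)_K$ factorizations}

Let $e_i$ and $h_j$ denote the exterior and symmetric powers of the defining representation, with $e_0=e_N=1$. Gepner's presentation, valid over the integers \cite{Gepner,BR}, is
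\begin{equation}
R=\Z[e_1,\ldots,e_{N-1}]/(h_{K+1},\ldots,h_{n-1}),\qquad
\sum_{j\geq0}h_jt^j=\Big(\sum_{i=0}^N(-1)^ie_it^i\Big)^{-1}.
\label{pres}
\end{equation}
The field $h_K$ is the simple current, and $h_K^N=1$. As in the quantum cohomology of the Grassmannian \cite{Witten}, put
\[
f(t)=\sum_{i=0}^N(-1)^ie_it^{N-i},\qquad g(t)=\sum_{j=0}^Kh_jt^{K-j}.
\]
The relations (\ref{pres}) say exactly that $fg-t^n$ is constant. So a homomorphism from $R$ to a commutative ring is the same as a factorization
\begin{equation}
f(t)\,g(t)=t^n-q,\qquad f(0)=(-1)^N,
\label{fg}
\end{equation}
over that ring into monic polynomials of degrees $N$ and $K$. Here $q=(-1)^{N-1}g(0)$ is a unit.

Since $g$ determines $f$, the fields $h_1,\ldots,h_K$ also generate $R$. Therefore
\begin{equation}
\mu(R)\leq\min(N-1,K),
\label{upper}
\end{equation}
which proves part (a). Over a field, (\ref{fg}) is equivalent to (\ref{g}), so $b(Q)$ is the number of surjections $R\to\F_Q$. Writing $g=\prod_{i=1}^K(t+z_i)$, we find that the $z_i$ are nonzero and satisfy
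\begin{equation}
z_i^n=(-1)^{K-1}z_1\cdots z_K,\qquad i=1,\ldots,K.
\label{z}
\end{equation}
Conversely, distinct nonzero $z_i$ satisfying (\ref{z}) define a point.

In characteristic zero $f$ and $g$ have no common root, but modulo a prime they may. For example, $SU(3)_3$ has the point $f=g=t^3-1$ in characteristic two. Common roots produce tangent vectors.

\begin{proposition}
Let $\gamma$ be a point with values in an algebraically closed field of characteristic $p$, and let $\delta$ be the degree of $\gcd(f,g)$. Then $\dim T_\gamma=\delta-1$ if $\delta\geq1$, and $\dim T_\gamma\leq1$ if $\delta=0$. The largest value of $\delta$ over all such points is $\min(N,K,\nu_p)$.
\end{proposition}

\begin{proof}
By (\ref{fg}), a tangent vector is a pair of polynomials $u,v$ with
\[
\deg u<N,\qquad\deg v<K,\qquad u(0)=0,\qquad ug+fv\ \text{ constant}.
\]
If $\delta=0$, the constant determines $u$ and $v$. If $D=\gcd(f,g)$ has degree $\delta\geq1$, the constant must vanish. Then $u=wf/D$ and $v=-wg/D$ with $\deg w<\delta$. Since $f(0)\neq0$, the only remaining condition is $w(0)=0$, and the dimension is $\delta-1$.

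Write $n=Pm$, with $P$ as in (\ref{nu}). Then $t^n-q=\prod_{i=1}^m(t-\zeta_i)^P$ with distinct $\zeta_i$, and $f=\prod(t-\zeta_i)^{c_i}$ with $0\leq c_i\leq P$ and $\sum c_i=N$. Hence
\[
\delta=\sum_{i=1}^m\min(c_i,P-c_i)\leq\min(N,K,\nu_p).
\]
To attain the bound, take $q=1$ and choose the $c_i$ to differ by at most one. If $N\leq\nu_p$, all $c_i\leq P/2$ and $\delta=N$. If $K\leq\nu_p$, all $P-c_i\leq P/2$ and $\delta=K$. Otherwise every $c_i$ is $\lfloor P/2\rfloor$ or $\lceil P/2\rceil$, and $\delta=\nu_p$. Rescaling all the roots by a common factor arranges $f(0)=(-1)^N$ without changing $\delta$.
\end{proof}

Together with Lemma 1, this proves part (d).

\section{$SU(N)_2$ polynomial rings}

At level two $R$ is generated by $x=h_1$ and $y=h_2$, the variables of \cite{LS}. To prove part (b) we suppose that $R=\Z[\theta]$ with $N\geq3$ and derive a contradiction.

We begin with $SU(3)_2$, where $n=5$. For $z\in\F_{16}$ the norm to $\F_4$ is $z^5$. By (\ref{z}), each of the six monic irreducible quadratics over $\F_4$ gives a point $R\to\F_4$. But $\Z[\theta]$ has at most four such points.

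For larger $N$ we use the complex points. Let $j$ be odd, $1\leq j<n$, and let $w^N=1$. Then $z_{1,2}=we^{\pm i\pi j/n}$ solves (\ref{z}), which gives a point
\begin{equation}
\gamma_{j,w}:\qquad x\mapsto2w\cos\frac{\pi j}n,\qquad y\mapsto w^2 .
\label{points}
\end{equation}
Let $\gamma\neq\gamma'$ be two of these points, and put $u=\gamma(\theta)-\gamma'(\theta)$. Every $r\in R$ is an integer polynomial in $\theta$, so $u\neq0$ and
\begin{equation}
u\ \text{ divides }\ \gamma(r)-\gamma'(r)\quad\text{for all }r\in R
\label{div}
\end{equation}
in the ring of algebraic integers. Taking $r=\theta^*$ shows that $\bar u/u$ is an algebraic integer. It lies in a cyclotomic field, so all its conjugates have modulus one. By Kronecker's theorem,
\begin{equation}
\bar u/u\ \text{ is a root of unity.}
\label{root}
\end{equation}
Divisibility of differences and Kronecker's theorem are standard tools in the study of power integral bases. See \cite{KNSU} for recent non-existence results for composites of abelian fields.

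\medskip\noindent\emph{The case $4\mid N$.}
Here $n=2m$ with $m\geq3$ odd. Let $p$ be a prime factor of $m$. The number $\xi=2i\sin(\pi/p)$ is a unit multiple of $1-e^{2\pi i/p}$, so it divides $p$ and has norm $\pm p$. Take
\[
\gamma=\gamma_{m-2m/p,\,i}:\ (x,y)\mapsto(\xi,-1),\qquad
\gamma'=\gamma_{m,1}:\ (x,y)\mapsto(0,1).
\]
By (\ref{div}), $u$ divides both $\xi$ and $2$, so it is a unit. Also $u\in\Z[\xi]$ and $\bar\xi=-\xi$, so $2\xi$ divides $\bar u-u$.

Thus $(\bar u/u-1)/2$ is an integer of $\Q(e^{2\pi i/p})$ divisible by $\xi$. Its norm is a multiple of $p$, while all its conjugates have modulus at most one. It is therefore zero. So $u$ is real, and hence so is $\gamma(\theta)$. This is impossible, because $\xi=\gamma(x)$ is an integer polynomial in $\gamma(\theta)$.

\medskip\noindent\emph{The case where $N\geq5$ has an odd prime factor $\ell$.}
Let $\zeta=e^{2\pi i/\ell}$, and consider the finite plane set
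\[
Z=\{\gamma_{j,w}(\theta):\ j\text{ odd},\ w^\ell=1\}\subset L=\Q\big(\cos\tfrac\pi n,\ \zeta\big).
\]
It contains two distinct real numbers, $\gamma_{1,1}(\theta)$ and $\gamma_{3,1}(\theta)$, and the non-real number $\gamma_{1,\zeta}(\theta)$. So $Z$ does not lie on a line.

Since $\ell$ is prime to $2n$, the group $\Gamma=\mathrm{Gal}(L/\Q(\zeta))$ has order $\varphi(2n)/2$. This is at least $3$, because $n\geq7$. The group permutes the points defining $Z$, and so acts on $Z$. The action is faithful, since $2\cos(\pi/n)$ is a polynomial in $\gamma_{1,1}(\theta)$.

The field $L$ is fixed by the automorphism of $\Q(e^{i\pi/n},\zeta)$ that inverts $e^{i\pi/n}$ and fixes $\zeta$. Its only roots of unity are therefore the $\pm\zeta^k$, and $\Gamma$ fixes them. Let $\tau\in\Gamma$, and let $u=v-v'$ with $v\neq v'$ in $Z$. By (\ref{root}),
\[
\overline{\tau u}/\tau u=\tau(\bar u/u)=\bar u/u .
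\]
Hence $\tau v-\tau v'=c_{vv'}(v-v')$ with $c_{vv'}$ real.

For a non-collinear triple the three coefficients $c_{vv'}$ are equal, because the sides add to zero and any two of them are linearly independent over the reals. Fix such a triple, with common coefficient $c$. Every other element of $Z$ forms a non-collinear triple with two of its vertices. It follows that $\tau v=cv+c'$ on all of $Z$, for a constant $c'$.

Since $\tau$ permutes the finite set $Z$, it fixes the centroid and $c=\pm1$. So $\tau$ acts either as the identity or as the reflection through the centroid. This gives $|\Gamma|\leq2$, a contradiction.

\medskip
These cases cover all $N\geq3$, and part (b) is proved.

\section{$SU(N)_K$ polynomial rings}

Let now $N,K\geq3$, and put $d=\min(N,K,\nu)-1$. If $n$ is even, $\nu=n/2\geq3$. If $n$ is odd, then $n\geq7$ and $P_*\geq5$, so
\begin{equation}
\nu\geq2n/5>2 .
\label{25}
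\end{equation}
In both cases $d\geq2$. By Proposition 1, $d$ is the largest dimension of a tangent space in any positive characteristic. Lemmas 1 and 2 then give $\mu(R)\geq d$, and
\begin{equation}
\mu(R)=d\quad\Longleftrightarrow\quad b(Q)\leq a_d(Q)\ \text{ for all prime powers }Q .
\label{crit}
\end{equation}

Two examples show what remains to be done. For $SU(7)_8$ we have $\nu_3=5$ and $\nu_5=6$. So $d=5$, below both $N-1$ and $K-1$, and we must check that the points fit into five coordinates.

For $SU(18)_3$ we have $d=2$ and $n=21$, and $z^{21}$ is the norm from $\F_{64}$ to $\F_4$. By (\ref{z}), all $20$ monic irreducible cubics over $\F_4$ are points, and only two of them are defined over $\F_2$. Thus $b(4)\geq18>12=a_2(4)$, and three variables are needed.

The next two propositions treat these situations in general.

\begin{proposition}
If $\nu<\min(N,K)$, then $b(Q)\leq a_d(Q)$ for all $Q$.
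\end{proposition}

\begin{proof}
The hypothesis says that $n$ is odd and $1\leq|N-K|<n/P_*$. So $n$ is not a prime power, and $n\geq15$. By (\ref{25}) we have $d\geq2n/5-1\geq5$. By (\ref{ad}) and the remark following it, $a_d(Q)\geq\frac34Q^d$.

For $Q\geq7$ we bound the number of points by the rank of $R$, which gives $b(Q)\leq\binom{n-1}K\leq2^{n-2}$. Since $7>2^{14/5}$ and $n\geq15$,
\[
Q^d\geq2^{(28n-70)/25}\geq2^{n-1},
\]
and the claim follows.

For $Q=4$, each of the three polynomials $t^n-q$ is squarefree and has at most three linear factors. It therefore has at most $(n+3)/2$ irreducible factors. At most half of its monic divisors have degree $K$, since inserting or deleting one fixed factor changes the degree. So
\[
b(4)\leq\tfrac34\,2^{(n+5)/2}\leq\tfrac34\,2^{4n/5-2}\leq a_d(4).
\]

For $Q=2,3,5$ we have $\gcd(n,Q-1)=1$, so $t^n-q$ has exactly one root in $\F_Q$, possibly repeated. A monic divisor of degree $K$ is then determined by its nonlinear irreducible factors. If $t^n-q$ always has at most $k$ of these, counted with multiplicity, then $b(Q)\leq(Q-1)2^k$.

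For $Q=5$ we can take $k=(n-1)/2$. For $Q=3$ we have $\gcd(n,8)=1$, so there is no quadratic factor and we can take $k=(n-1)/3$. For $Q=2$ the polynomial $t^n-1$ is squarefree, with at most one quadratic and two cubic factors, so we can take $k=(n+3)/4$. For $n\geq15$ this gives
\begin{align*}
b(5)&\leq2^{(n+3)/2}\leq4^{2n/5-1}\leq5^d,\\
b(3)&\leq2^{(n+2)/3}\leq2^{(3/2)(2n/5-1)}\leq3^d,\\
b(2)&\leq2^{(n+3)/4}\leq2^{2n/5-1}\leq2^d.\qedhere
\end{align*}
\end{proof}

\begin{proposition}
Put
\[
s=\frac{Q^K-1}{Q-1},\qquad s'=\frac{Q^{K-1}-1}{Q-1},\qquad G=\gcd(n-s,\,Q^K-1).
\]
If $b(Q)>a_{K-1}(Q)$, then $Q\geq3$ and $n\geq s$. Moreover, either $G>s$, or $Q$ is not prime and $s'\mid n$.
\end{proposition}

\begin{proof}
Let $Y$ be the number of monic $g=\prod_{i=1}^K(t+z_i)\in\F_Q[t]$ whose $z_i$ are nonzero and satisfy (\ref{z}). Then $b(Q)\leq Y$. We estimate $Y$ by the usual averaging over the maximal tori of $GL_K(\F_Q)$. For a permutation $w$ of $1,\ldots,K$, let
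\[
H_w=\{z\in(\overline\F_Q^{\,\times})^K:\ z_i^Q=z_{w(i)}\ \text{for all }i\}.
\]
This is a product of groups $\F_{Q^k}^\times$, one for each cycle of $w$, with $k$ its length.

Each monic $g\in\F_Q[t]$ of degree $K$ with $g(0)\neq0$ arises from exactly $K!$ pairs $(w,z)$ with $z\in H_w$. Indeed, if $c$ permutations fix a given ordering $z$, then there are $K!/c$ orderings, and $c$ choices of $w$ for each. There are $(Q-1)Q^{K-1}$ such $g$. Writing $y_w$ for the number of solutions of (\ref{z}) in $H_w$, we obtain
\begin{equation}
Q^{K-1}-Y=\frac1{K!}\sum_w\Big(\frac{|H_w|}{Q-1}-y_w\Big).
\label{avg}
\end{equation}
The solutions form a fibre, possibly empty, of the endomorphism $\psi$ of $H_w$ given by $\psi(z)_i=z_i^n/(z_1\cdots z_K)$. Hence $y_w\leq|H_w|/|\psi(H_w)|$.

Suppose that $w$ has at least two cycles, and take $z$ equal to $1$ outside one of them. The coordinates of $\psi(z)$ on the other cycles equal an inverse norm, which takes every value in $\F_Q^\times$. So $|\psi(H_w)|\geq Q-1$, and the corresponding term of (\ref{avg}) is nonnegative.

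A fraction $1/(K-1)$ of the permutations have cycle type $(K-1,1)$. For these, $|H_w|=(Q^{K-1}-1)(Q-1)$. The fixed coordinate maps $\psi(H_w)$ onto $\F_Q^\times$, so $|\psi(H_w)|$ is a multiple of $Q-1$. If it equals $Q-1$, then $\psi(z)^{Q-1}=1$ for all $z$. Thus $z^{n(Q-1)}=1$ throughout $\F_{Q^{K-1}}^\times$, which means $s'\mid n$. So if $s'\nmid n$, each of these terms is at least $(Q^{K-1}-1)/2$.

A fraction $1/K$ of the permutations are $K$-cycles. For these, $|H_w|=(Q-1)s$ and $\psi(z)=z^{n-s}$, so $y_w\leq G$. Altogether,
\begin{equation}
Q^{K-1}-Y\geq\frac{s-G}K+
\begin{cases}
\dfrac{Q^{K-1}-1}{2(K-1)}&\text{if }s'\nmid n,\\[2mm]
0&\text{if }s'\mid n.
\end{cases}
\label{deficit}
\end{equation}

If $G>s$, then $Q\geq3$, because $G\leq(Q-1)s$. Also $n\geq s$, since otherwise $G\leq s-n$. This is the first alternative.

Assume now that $G\leq s$. Then $Y\leq Q^{K-1}$, so the hypothesis forces $Q$ not to be prime. It remains to exclude the two cases $s'\nmid n$ and $n=cs'<s$.

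In the second case, $s=Qs'+1$ is prime to $s'$, so
\[
G\leq(Q-1)\gcd(n,s)\leq(Q-1)c<n .
\]
Together with $G\leq s-n$, this gives $G<s/2$. In both cases (\ref{deficit}) therefore yields
\begin{equation}
Q^{K-1}-Y>\frac{Q^{K-1}}{2K}.
\label{gap}
\end{equation}
For $Q\geq8$ we have $Q^{(K-1)/2}\geq8K/3$. By (\ref{ad}), the right side of (\ref{gap}) is then at least $Q^{K-1}-a_{K-1}(Q)$. The same holds for $Q=4$ and $K\geq4$, where $Q^{K-1}-a_{K-1}(Q)=2^{K-1}$. For $Q=4$ and $K=3$, (\ref{deficit}) gives $16-Y\geq15/4$ in the first case and $16-Y>21/6$ in the second. So $Y\leq12=a_2(4)$.

Thus $Y\leq a_{K-1}(Q)$ in every case, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of part (c)]
An exceptional pair has $\mu(R)>K-1$ by Lemma 1, hence $\mu(R)=K$ by (\ref{upper}). Suppose that the pair is not exceptional. If $d=N-1$, then $\mu(R)=d$ by (\ref{upper}). If $d=K-1$, then Proposition 3 and the failure of (\ref{exc}) give $b(Q)\leq a_d(Q)$ for all $Q$, so (\ref{crit}) applies. In the remaining case $\nu<\min(N,K)$, and (\ref{crit}) applies by Proposition 2.
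\end{proof}

Exceptional pairs have $n\geq(3^K-1)/2>2K$, hence $N>K$. With (\ref{25}), this gives the values $\mu(R)=N-1$ quoted in the introduction. Such pairs occur at every level $K\geq3$, but become rare as $K$ grows.

\begin{proposition}
For each $K\geq3$, the $N$ for which $(N,K)$ is exceptional include an infinite arithmetic progression. For $K\geq4$, their upper density is at most $2\sum_{Q\geq3}Q^{2-K}<1$. The exceptional pair with the least $n$ is $SU(18)_3$.
\end{proposition}

\begin{proof}
Let $Q\geq2K$ be a power of two, and let $n\equiv s\pmod{Q^K-1}$. Then $z\mapsto z^n$ is the norm from $\F_{Q^K}$ to $\F_Q$. So every monic irreducible polynomial of degree $K$ over $\F_Q$ is a point. At least half of the elements of $\F_{Q^K}$ generate it over $\F_2$, and the coefficients of their minimal polynomials over $\F_Q$ generate $\F_Q$. Hence
\[
b(Q)\geq Q^K/(2K)\geq Q^{K-1}>a_{K-1}(Q).
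\]
The value $n=s$ shows that the bound $n\geq s$ in Proposition 3 is attained.

By Proposition 3, the exceptional $n$ attached to a given $Q$ lie in at most $Q-2$ progressions of modulus $G>Q^{K-1}$ and one of modulus $s'>Q^{K-2}$. Only $Q<X^{1/(K-1)}$ contribute to $n\leq X$. The number of exceptional $n\leq X$ is therefore at most
\[
2X\sum_{Q\geq3}Q^{2-K}+O(X^{2/(K-1)}),
\]
which gives the density bound for $K\geq4$.

Finally, (\ref{exc}) with $n<21$ requires $K=Q=3$. Proposition 3 then forces $G=26$, so $n=13$. Over $\F_3$, each of $t^{13}\pm1$ is a linear factor times four irreducible cubics. So $b(3)\leq8<a_2(3)$, and this pair is not exceptional. For $n=21$ only $K=3$ is possible, and $SU(18)_3$ was treated above.
\end{proof}

The optimality of the fundamental representations at large level is not special to $SU(N)$. The following argument carries one order further the computation of the fusion ring modulo the augmentation ideal, which is used for D-brane charges \cite{BDR,Braun}.

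\begin{proposition}
For a simple Lie algebra of rank $r$, the integral fusion ring needs exactly $r$ variables at all but finitely many levels.
\end{proposition}

\begin{proof}
The representation ring is $A=\Z[u_1,\ldots,u_r]$, where $u_i=\chi_i-\dim\chi_i$ and the $\chi_i$ are the fundamental characters. Let $I=(u_1,\ldots,u_r)$. For $\beta$ in the weight lattice $\Lambda$, let $X_\beta\in A$ be the Weyl alternating sum of $e^\beta$ divided by the Weyl denominator. Write
\[
X_\beta\equiv c_0(\beta)+\sum_{i=1}^r c_i(\beta)u_i\pmod{I^2}.
\]
The map $e^\beta\mapsto X_\beta$ is $A$-linear. The $u_i$ vanish simultaneously only at the identity of the torus. So for each fundamental weight $\omega_i$, the element $e^{\omega_i}-1$ is nilpotent in $\Q[\Lambda]/I^2\Q[\Lambda]$. Expanding $e^\beta$ by the binomial theorem shows that each $c_i$ is a polynomial with rational coefficients in the Dynkin labels of $\beta$. Let $D$ be a common denominator of all these coefficients.

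Put $n=K+h^\vee$. By the Kac--Walton formula \cite{Walton,BR}, the fusion ring is $A/J$, where $J$ is spanned by two kinds of elements. The first kind are the $X_{w\beta}-\det(w)X_\beta$, with $w$ in the affine Weyl group, whose translations lie in $n\Lambda$. The second kind are the $X_\beta$ with $\beta$ fixed by an affine reflection.

An element of the first kind has the form $X_{\beta'+n\alpha}-X_{\beta'}$ with $\alpha,\beta'\in\Lambda$. Twice an element of the second kind is of the first kind. So the coordinates modulo $I^2$ of every element of $J$ are integers lying in $(n/2D)\Z$.

If $n\nmid2D$, some prime $p$ divides $n$ to a higher power than it divides $2D$. Then $J\subset pA+I^2$, and the fusion ring maps onto $\F_p[u_1,\ldots,u_r]/(u_1,\ldots,u_r)^2$. This ring needs $r$ generators.
\end{proof}

All the lower bounds above hold in particular when the variables are required to be primary fields, as in \cite{DZ,LS,GW}. They are attained by primary fields whenever $\mu(R)=\min(N-1,K)$. This includes all of level two, all $K\geq3N/2$, and all exceptional pairs. In the other cases our generators are integer combinations of primary fields, and we do not know the least number of primary fields that generate over $\Z$. The corresponding number over $\C$, the fusion-rank of \cite{GW}, is not determined here.

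\end{document}
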